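\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof for the $\chi$-binding function\\ of $d$-directional segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph belongs to $d$-DIR if it is the intersection graph of finitely many
segments in the plane with at most $d$ slopes. Duraj, Kang, La, Narboni,
Pokr\'yvka, Rambaud and Reinald proved that the largest chromatic number of such
a graph with clique number $\omega$ is $d\omega$ for even $\omega$ and
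$d(\omega-1)+1$ for odd $\omega$. We give a short, self-contained proof of their
theorem. One construction serves both parities: each new slope is used in a
single step, which raises the chromatic number by $2\lfloor\omega/2\rfloor$.
\end{abstract}

\section{Introduction}

The clique number $\omega$ of a graph is a lower bound on its chromatic number
$\chi$, and a central theme of graph colouring, developed by
Gy\'arf\'as~\cite{Gya87}, is to understand when it also yields an upper bound. A
class of graphs is \emph{$\chi$-bounded} if its members of any given clique
number $\omega$ have bounded chromatic number. The best such bound, as a
function of $\omega$, is the \emph{$\chi$-binding function} of the class.

Intersection graphs of geometric objects have been a testing ground for these
notions since the work of Asplund and Gr\"unbaum~\cite{AsGr60} on rectangles.
Intervals on a line satisfy $\chi=\omega$. For segments in the plane, Erd\H{o}s
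asked whether $\chi$ is bounded in terms of $\omega$ at all. Pawlik, Kozik,
Krawczyk, Laso\'n, Micek, Trotter and Walczak~\cite{PKK14} showed that it is
not, by drawing the triangle-free graphs of Burling~\cite{Bur65} with segments.

A bound reappears once the number of slopes is limited. Let \emph{$d$-DIR} be
the class of intersection graphs of finite families of segments with at most $d$
slopes. Parallel segments form an interval graph, so giving each slope its own
palette shows that $\chi\le d\omega$ in this class. Kostochka and
Ne\v{s}et\v{r}il~\cite{KN02} found the exact bound for $d=2$. Bhattacharya,
Dvo\v{r}\'ak and Noorizadeh~\cite{BDN23} later studied the same case and
conjectured that $d\omega$ is optimal in general. The full answer is due to
Duraj, Kang, La, Narboni, Pokr\'yvka, Rambaud and Reinald.

\begin{theorem}[Duraj \emph{et al.}~\cite{DKL25}]\label{thm:main}
For all positive integers $d$ and $\omega$, the maximum chromatic number of a
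graph in $d$-DIR with clique number $\omega$ is
\[
\begin{cases}
d\omega & \text{for even $\omega$,}\\
d(\omega-1)+1 & \text{for odd $\omega$.}
\end{cases}
\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. Most of the
work is in the lower bound. Put $t=\lfloor\omega/2\rfloor$, so that both values
above equal $\omega+2t(d-1)$. The proof in~\cite{DKL25} works with $t$-fold
colourings and maintains that, in each of them, all the required colours appear
on a single \emph{probe}, a thin rectangle crossing an independent set. To
restore this property after adding a slope, it runs a second induction, each
round of which halves the number of missing colours. Odd $\omega$ then needs a
separate reduction.

We maintain much less: the chromatic number is large, and \emph{every segment is
met by some probe}. This hypothesis does not tie the probes to any colouring,
and it is easily restored by tilting them. It is still enough for the induction.
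Given a family that needs $s$ colours, we nest copies of it so that every
colouring with fewer than $s+2t$ colours has a probe that can be cut into two
pieces with $s$ colours in common. Adding $t$ copies of each piece then rules
out that colouring. The second induction, the multiple colourings and the
reduction for odd $\omega$ all disappear.

The building blocks come from earlier work. Probes and nested copies are due to
Pawlik \emph{et al.}~\cite{PKK14}, and choosing a path through the copies in
response to a colouring is the on-line viewpoint developed by Krawczyk and
Walczak~\cite{KW17}. From~\cite{DKL25} we take the ideas of lining up many
copies along a probe, of adding two touching collinear segments, and of locating
their common point by counting new colours. Such touching pairs also underlie a
construction for two slopes by Caoduro, Cslovjecsek, Pilipczuk and
W\k{e}grzycki~\cite{CCPW22}. Our contribution is the weaker induction hypothesis
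and the one-step argument that it allows. The upper bound follows the strategy
of~\cite{KN02,DKL25}; we include a direct proof of the lemma on intervals
that~\cite{DKL25} quotes from~\cite{KN02}.

Section~\ref{sec:prelim} introduces probes and the copying operation.
Section~\ref{sec:lower} proves the lower bound for every $\omega$, and
Section~\ref{sec:upper} proves the upper bound for odd $\omega$.
Section~\ref{sec:conclusion} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\omega$ is a fixed positive integer and $t=\lfloor\omega/2\rfloor$.
All colourings are proper.

\subsection{Segments}

Segments are closed and have positive length. A \emph{family} is a finite
multiset of segments, which we identify with its intersection graph. These
conventions do not affect $d$-DIR, since lengthening the segments slightly
preserves the graph and can make them distinct and non-degenerate.

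A segment or ray $X$ is \emph{generic} for a family $\Ss$ if no endpoint of $X$
lies on a member of $\Ss$ and no endpoint of a member of $\Ss$ lies on $X$. In
that case each member either has positive distance from $X$ or crosses $X$
transversally at a single point interior to both. This gives the following.

\begin{observation}\label{obs:stable}
If $X$ is generic for $\Ss$, then after any sufficiently small translation or
rotation it is still generic and meets the same members of $\Ss$. Crossings at
distinct points keep their order along $X$.
\end{observation}

\subsection{Configurations}

We use the terms of~\cite{PKK14,DKL25} with lighter definitions. A \emph{probe}
for $\Ss$ is a generic ray such that the members of $\Ss$ it meets have clique
number at most $\omega-t$. By Observation~\ref{obs:stable}, a probe remains a
probe when moved slightly.

A \emph{configuration} is a pair $(\Ss,\Pp)$, where $\Ss$ is a family of clique
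number $\omega$ and $\Pp$ is a finite set of probes for $\Ss$, all with the same
direction, such that every member of $\Ss$ is met by at least one of them.
Rotating the plane, we may always assume that the probes of a given
configuration point horizontally to the right.

\subsection{Nesting copies}

By a \emph{copy} of a configuration we mean its image under a positive scaling
and a translation. Copying does not change slopes or the direction of the
probes.

\begin{lemma}\label{lem:nest}
Let $(\Ss,\Pp)$ be a configuration with $\chi(\Ss)\ge s\ge1$. For every $m\ge1$
there is a configuration $(\Tt,\Qq)$, with the same slopes and with probes
pointing to the right, that has the following property. For every colouring of
$\Tt$, some probe in $\Qq$ crosses segments $S_1,\dots,S_m$ at distinct points,
in this order from right to left, where $S_i$ and $S_j$ have different colours
whenever $0<|i-j|<s$.
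\end{lemma}

\begin{proof}
For $m=1$ take $(\Ss,\Pp)$ itself. Suppose that $(\Tt,\Qq)$ works for $m$. By
Observation~\ref{obs:stable}, we may shift its probes onto distinct horizontal
lines. Around the origin of each $Q\in\Qq$ choose a disc $D_Q$ disjoint from
$\Tt$. Take the discs so small that no horizontal line meets two of them, and
that Observation~\ref{obs:stable} applies to every translate of $Q$ starting in
$D_Q$. Now draw a copy $(\Ss_Q,\Pp_Q)$ of $(\Ss,\Pp)$ whose segments and probe
origins lie in $D_Q$, and put
\[
\Tt'=\Tt\cup\bigcup_{Q\in\Qq}\Ss_Q,\qquad \Qq'=\bigcup_{Q\in\Qq}\Pp_Q .
\]
Segments from different parts of the first union are disjoint, so $\Tt'$ has
clique number $\omega$. A ray in $\Pp_Q$ meets first some members of $\Ss_Q$,
then the members of $\Tt$ met by $Q$, and nothing else. Hence it is a probe for
$\Tt'$, and these probes together meet every segment. Thus $(\Tt',\Qq')$ is a
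configuration.

Given a colouring of $\Tt'$, take $Q$ and $S_1,\dots,S_m$ for its restriction to
$\Tt$. At least $s$ colours appear on $\Ss_Q$, so some $S_{m+1}\in\Ss_Q$ differs
in colour from each of the at most $s-1$ segments $S_i$ with $m+1-s<i\le m$. Any
probe in $\Pp_Q$ that meets $S_{m+1}$ is as required.
\end{proof}

\section{Lower bound for every \texorpdfstring{$\omega$}{omega}}\label{sec:lower}

The next statement gives the lower bound in both cases of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a configuration $(\Ss,\Pp)$ such that $\Ss$ has at
most $d$ slopes and $\chi(\Ss)\ge\omega+2t(d-1)$.
\end{theorem}

\begin{proof}
We use induction on $d$. For $d=1$, take $\omega-t$ copies of
$\{0\}\times[-1,0]$ and $t$ copies of $\{0\}\times[0,1]$, with one horizontal
probe crossing each of the two segments at its midpoint. This family is a clique
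of size $\omega$.

Suppose that we have a configuration for $d$, and let $s=\omega+2t(d-1)$. Apply
Lemma~\ref{lem:nest} with $m=(2t+1)s$ to obtain $(\Tt,\Qq)$. Call a colouring
\emph{small} if its colours lie in $\{1,\dots,s+2t-1\}$. We shall add horizontal
segments so that none of the finitely many small colourings of $\Tt$ extends.

\medskip\noindent\emph{The new segments.}
Let $\phi$ be a small colouring of $\Tt$, and let the probe $P_\phi$ and the
segments $S_1,\dots,S_m$ be given by Lemma~\ref{lem:nest}. Split this sequence
into $2t+1$ blocks of $s$ consecutive segments. Each block has $s$ different
colours. If every block after the first had a colour absent from all earlier
blocks, then $\phi$ would use at least $s+2t$ colours. So there is a block whose
$s$ colours all appear in earlier blocks.

Choose a point $q_\phi$ of $P_\phi$ that separates this block from the earlier
ones and lies on no member of $\Tt$. Let $L_\phi$ be the part of $P_\phi$ from
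its origin to $q_\phi$, and let $R_\phi$ be the part from $q_\phi$ to a point
beyond the last crossing with $\Tt$; see Figure~\ref{fig:cut}. Both are generic
for $\Tt$, and
\begin{equation}\label{eq:common}
\text{there are $s$ colours of $\phi$ that appear among the neighbours of both
$L_\phi$ and $R_\phi$.}
\end{equation}
Leaving $\Qq$ in place, shift each $P_\phi$ slightly upwards, together with
$L_\phi$, $R_\phi$ and $q_\phi$, so that the rays $P_\phi$ lie on distinct
lines, none of which contains a probe of $\Qq$. By Observation~\ref{obs:stable},
this does not change the members of $\Tt$ that they meet. Let $\Ss'$ consist of
$\Tt$ together with $t$ copies of $L_\phi$ and $t$ copies of $R_\phi$ for every
small colouring $\phi$ of $\Tt$. Then $\Ss'$ has at most $d+1$ slopes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
  \foreach \x/\col in {1/3, 2/2, 5/1, 6/3, 8/2, 9/1}
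    \draw[gray,thick] (\x,-0.4) -- (\x,1) node[above,black] {$\col$};
  \draw[dotted,->] (11,0) -- (12.5,0) node[below] {$P_\phi$};
  \draw[very thick,blue] (0,0) -- (4,0);
  \draw[very thick,red] (4,0) -- (11,0);
  \node[below,blue] at (0.3,0) {$L_\phi$};
  \node[below,red] at (7,0) {$R_\phi$};
  \fill (4,0) circle (2pt) node[below] {$q_\phi$};
  \draw[dashed,->] (2.5,-0.045) -- (12.5,0.855);
  \draw[dashed,->] (9.5,-0.045) -- (12.5,0.225);
\end{tikzpicture}
\caption{An example with $s=2$ and $t=1$. The colours $2$ and $3$ appear on both
sides of $q_\phi$, so $L_\phi$ and $R_\phi$ cannot both be coloured from
$\{1,2,3\}$. The dashed rays are their new probes.}
\label{fig:cut}
\end{figure}

\medskip\noindent\emph{Chromatic number.}
A small colouring of $\Ss'$ would restrict to a small colouring $\phi$ of $\Tt$.
The $2t$ copies of $L_\phi$ and $R_\phi$ all contain $q_\phi$, so they would
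need $2t$ different colours besides the $s$ colours in~\eqref{eq:common}. This
is impossible, and so $\chi(\Ss')\ge s+2t$.

\medskip\noindent\emph{Clique number.}
Segments added for different colourings are disjoint. A member of $\Tt$ meets
$P_\phi$ in at most one point, which is not $q_\phi$, so it cannot meet both
$L_\phi$ and $R_\phi$. A clique containing a new segment therefore consists
either of at most $2t\le\omega$ copies of $L_\phi$ and $R_\phi$, or of at most
$t$ copies of one of them and at most $\omega-t$ members of $\Tt$ met by the
probe $P_\phi$. Thus the clique number is still $\omega$.

\medskip\noindent\emph{Probes.}
We give finitely many probes for $\Ss'$, all making the same sufficiently small
angle $\theta>0$ with the horizontal. The probes in $\Qq$ miss the new segments,
so they are probes for $\Ss'$ and remain so when rotated by $\theta$ about their
origins. They meet every member of $\Tt$.

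Now let $X$ be $L_\phi$ or $R_\phi$. Choose an interior point $p$ of $X$ to the
right of all crossings of $X$ with $\Tt$, and consider the part of $P_\phi$ that
starts at $p$. For the family $\Ss'$ without the copies of $L_\phi$ and
$R_\phi$, this ray is generic, and it meets only members of $\Tt$ that cross
$P_\phi$ and miss $X$. Rotate the ray by $\theta$ about $p$ and prolong it
slightly backwards. It meets the same members of that family as before, but now
crosses the line of $P_\phi$ only at $p$. So it is generic for $\Ss'$, and it
meets the $t$ copies of $X$ together with a family that is disjoint from $X$ and
has clique number at most $\omega-t$. Since $t\le\omega-t$, it is a probe. Every
member of $\Ss'$ is now met by a probe, which completes the induction.
\end{proof}

\section{Upper bound for odd \texorpdfstring{$\omega$}{omega}}\label{sec:upper}

If no point of a line lies in more than $k$ intervals of a family, then
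colouring greedily by left endpoints uses at most $k$ colours. This gives the
bound $d\omega$ noted in the introduction. For $\omega=2t+1$ we improve on it by
letting all slopes share one colour.

Given a family $\Ii$ of intervals on a line, call a point \emph{heavy} if it
lies in at least $t+1$ members of $\Ii$. The following is a form
of~\cite[Lemma~1]{KN02}.

\begin{lemma}\label{lem:intervals}
If $\Ii$ has clique number at most $2t+1$, then it has an independent set $\Jj$,
whose members contain only heavy points, such that $\Ii\setminus\Jj$ is
$2t$-colourable.
\end{lemma}

\begin{proof}
Colour $\Ii$ with $2t+1$ colours. Let $K$ be a component of the set of heavy
points; it is a closed interval or a single point. A member of $\Ii$ that meets
$K$ but is not contained in $K$ covers a point just to the left of $K$ or a
point just to the right of $K$. These two points are not heavy, so there are at
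most $2t$ such members, and some colour appears on none of them. Put into $\Jj$
all members of that colour that meet $K$. They are pairwise disjoint and
contained in $K$, so doing this for every $K$ yields an independent set covering
only heavy points.

A point lying in $2t+1$ members of $\Ii$ belongs to some $K$. These members have
all $2t+1$ colours, so one of them is in $\Jj$. Hence no point lies in more than
$2t$ members of $\Ii\setminus\Jj$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:upper}
Every family with at most $d$ slopes and clique number at most $2t+1$ can be
coloured with $2td+1$ colours.
\end{theorem}

\begin{proof}
For each line $\ell$, apply Lemma~\ref{lem:intervals} to the segments contained
in $\ell$, obtaining $\Jj_\ell$. If members of $\Jj_\ell$ and $\Jj_{\ell'}$ met
for some $\ell\ne\ell'$, their common point would lie in $t+1$ segments on each
of the two lines, giving a clique of size $2t+2$. So one colour suffices for the
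union of all the sets $\Jj_\ell$. The remaining segments need at most $2t$
colours on each line, and hence at most $2t$ colours for each slope.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with the bound $d\omega$,
prove Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

The weaker induction hypothesis loses nothing. Applying Lemma~\ref{lem:nest}
once more, with $m=s=\omega+2t(d-1)$, gives a configuration in which every
colouring shows $s$ colours on a single probe. Moreover, for $\omega=2t$ each
segment of our construction is repeated exactly $t$ times. Keeping one copy of
each leaves a triangle-free graph in $d$-DIR with $t$-fold chromatic number
$2td$, as in~\cite{DKL25}.

Duraj \emph{et al.}\ ask whether the lower bounds of Theorem~\ref{thm:main} can
also be attained by the fractional chromatic number or by the Hall ratio. The
triangle-free graph just described depends on $t$, so our proof does not settle
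that question.

\end{document}
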